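\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\vec n}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Matching of isometries through rotation fields]
{A short proof of the matching property \\ on elliptic surfaces,
through rotation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka, Mora and Pakzad proved that every regular infinitesimal isometry
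of an elliptic disk is the velocity of a family of exact isometries. They
deduced that thin elliptic shells with energy of order $h^\beta$,
$2<\beta<4$, obey the linear bending theory. We give a short proof, taking
as the unknown the Rodrigues vector of the rotation of the tangent planes.
The isometry condition becomes a semilinear quadratic equation, which is
solved using only scalar elliptic equations. The density of regular
infinitesimal isometries and the recovery sequence come from the same
construction. The $\Gamma$-limit is obtained for $\CC^{3,\alpha}$ surfaces
with Lipschitz boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the results of Lewicka, Mora and Pakzad
\cite{LMP} on isometries of elliptic surfaces and on thin elliptic shells.
We begin with their setting.

\medskip

Let $S\subset\R^3$ be a compact, connected, oriented $\CC^{1,1}$ surface
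with Lipschitz boundary, unit normal $\n$ and shape operator
$\Pi=\nabla\n$. For $0<h\le h_0$, with $h_0$ small, the shell around $S$
and the energy of its deformation $u\in W^{1,2}(S^h,\R^3)$ are:
$$S^h=\{x+t\n(x);~x\in S,~|t|<h/2\},\qquad
E^h(u)=\frac1h\int_{S^h}W(\nabla u).$$
We write $\pi(x+t\n)=x$. The density $W:\R^{3\times3}\to[0,\infty]$ is
$\CC^2$ near $SO(3)$, and for all $F\in\R^{3\times3}$ and $R\in SO(3)$:
$$W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\ge c_0\,\mathrm{dist}^2(F,SO(3)),$$
with $c_0>0$. One studies the limit of $E^h/e^h$ when:
\begin{equation}\label{scaling}
0<\lim_{h\to0}e^h/h^\beta<\infty\quad\mbox{ for some }2<\beta<4.
\end{equation}
The case $\beta=2$ is treated in \cite{FJMM}, the range $\beta\ge4$ in
\cite{LMP0}, and plates in \cite{FJM}.

The limit is defined on the space $\VV$ of \emph{infinitesimal isometries}.
These are the fields $V\in W^{2,2}(S,\R^3)$ such that, for some
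$A\in W^{1,2}(S,so(3))$:
\begin{equation}\label{Adef}
\partial_\tau V(x)=A(x)\tau\qquad\mbox{for a.e. }x\in S
\mbox{ and all }\tau\in T_xS.
\end{equation}
Denote by $F_{tan}$ the restriction to $T_xS$ of the bilinear form of a
matrix $F$, and put:
$$\QQ_3(F)=D^2W(\Id)(F,F),\qquad
\QQ_2(x,F_{tan})=\min\{\QQ_3(\tilde F);~\tilde F_{tan}=F_{tan}\}.$$
The form $\QQ_3$ depends only on $\sym F$ and is positive definite on
symmetric matrices. The linear bending energy is:
$$I(V)=\frac1{24}\int_S\QQ_2\big(x,(\nabla(A\n)-A\Pi)_{tan}\big)
~\mathrm{d}x.$$

\medskip

Throughout, $\alpha\in(0,1)$ is a H\"older exponent. As in \cite{LMP}, a
surface homeomorphic to a disk is described by one chart. We call $S$ an
\emph{elliptic disk of class $\CC^{k,\alpha}$} if:
\begin{itemize}
\item $\bar S=r(\bar\Omega)$, where $\Omega\subset\R^2$ is a bounded,
simply connected Lipschitz domain and $r$ is a $\CC^{k,\alpha}$ embedding
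of a neighborhood of $\bar\Omega$;
\item $\Pi$ is positive definite on $\bar S$, for a suitable choice of $\n$.
\end{itemize}
The main theorem is the matching property.

\begin{theorem}\label{th_match}
Let $S$ be an elliptic disk of class $\CC^{3,\alpha}$ and let
$V\in\VV\cap\CC^{2,\alpha}(\bar S)$. For all small $h>0$ there are fields
$w_h$, bounded in $\CC^{2,\alpha}(\bar S,\R^3)$ independently of $h$, such
that $u_h=\mathrm{id}+hV+h^2w_h$ is an isometric immersion of $S$.
\end{theorem}

A density result makes it applicable to all of $\VV$.

\begin{theorem}\label{th_dense}
Let $m\ge2$ and let $S$ be an elliptic disk of class $\CC^{m+1,\alpha}$.
Then $\VV\cap\CC^{m,\alpha}(\bar S)$ is dense in $\VV$ for the $W^{2,2}$
norm.
\end{theorem}

The $\Gamma$-convergence of $E^h/e^h$ to $I$ consists of the next two
statements. To a map $y^h$ on $S^{h_0}$ we associate the displacement:
$$V^h(x)=\frac{h}{\sqrt{e^h}}\fint_{-h_0/2}^{h_0/2}
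\big(y^h(x+t\n)-x\big)~\mathrm{d}t.$$

\begin{theorem}\label{th_lower}
Assume \eqref{scaling} and let $E^h(u^h)\le Ce^h$. There are
$Q^h\in SO(3)$, $c^h\in\R^3$ and $V\in\VV$ such that, along a subsequence,
the maps $y^h(x+t\n)=Q^hu^h(x+\frac{h}{h_0}t\n)-c^h$ satisfy:
\begin{itemize}
\item[(i)] $y^h\to\pi$ in $W^{1,2}(S^{h_0})$;
\item[(ii)] $V^h\to V$ in $W^{1,2}(S)$;
\item[(iii)] $\frac{h}{\sqrt{e^h}}\sym(\nabla V^h)_{tan}\to
\frac12(A^2)_{tan}$ in $L^2(S)$;
\item[(iv)] $\liminf_{h\to0}E^h(u^h)/e^h\ge I(V)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th_upper}
Assume \eqref{scaling} and let $S$ be an elliptic disk of class
$\CC^{3,\alpha}$. For each $V\in\VV$ there are $u^h\in W^{1,2}(S^h,\R^3)$
such that, with $y^h(x+t\n)=u^h(x+\frac{h}{h_0}t\n)$:
\begin{itemize}
\item[(i)] $y^h\to\pi$ in $W^{1,2}(S^{h_0})$;
\item[(ii)] $V^h\to V$ in $W^{1,2}(S)$;
\item[(iii)] $E^h(u^h)/e^h\to I(V)$.
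\end{itemize}
\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{LMP}. There, Theorem
\ref{th_dense} requires $S\in\CC^{m+2,\alpha}$ (the case $m=1$ of
\cite{LMP} follows from our case $m=2$), and Theorem \ref{th_upper}
requires $S\in\CC^{4,\alpha}$. The three results on elliptic surfaces also
require a boundary of class at least $\CC^{2,\alpha}$. Theorem
\ref{th_lower} is included for completeness only. Like \cite{LMP}, we quote
its parts (i), (ii), (iv) from \cite{LMP0} and derive (iii).

\medskip

The proof of Theorem \ref{th_match} in \cite{LMP} follows Nirenberg's
treatment of the Weyl problem \cite{Ni}, with the displacement as the
unknown. A right inverse of $w\mapsto\sym\nabla w$ is built on $L^2$, from
a scalar elliptic equation, a duality estimate and a generalized Korn
inequality. This inverse loses a derivative in the normal component. The
H\"older bound needed for the iteration is then obtained from the
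Agmon--Douglis--Nirenberg estimates for two first order systems, together
with a cancellation in the linearized Gauss curvature.

We look instead for a field of rotations $R$ such that $R\nabla r$ is a
gradient. Its primitive is automatically an isometry. In terms of the
Rodrigues vector $p$ of $R$, and with the notation of section
\ref{sec_linear}, the condition is exactly:
\begin{equation}\label{main_eq}
\nabla p\wedge\nabla r=(p\times\nabla p)\wedge\nabla r.
\end{equation}
The left hand side reduces to one scalar elliptic equation, and has a
bounded right inverse on $\CC^{1,\alpha}$. On the right hand side, the curl
of $p\times\nabla p$ contains no second derivatives. Hence, for
$p\in\CC^{1,\alpha}$, this field is a gradient plus a $\CC^{1,\alpha}$
remainder. The gradient already has the form of the left hand side, so only
the remainder needs to be inverted, and no derivative is lost.

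Thus the strain equation is never solved, and we need neither Korn's
inequality, nor duality estimates, nor the theory of elliptic systems. For
the scalar equation we use unique continuation, as \cite{LMP} does. An
imaginary potential placed outside $\bar\Omega$ removes the finite
dimensional obstructions which are handled separately in sections 3 and 4
of \cite{LMP}. The whole proof of Theorem \ref{th_match} is contained in
sections \ref{sec_linear} and \ref{sec_match}.

\medskip

The individual ingredients are known. The rotation field of an
infinitesimal bending goes back to Darboux, and the scalar equation for its
normal component to Weingarten; see \cite[Chapter 12]{Sp} and \cite{Ni}.
The description of finite bendings by rotations and the formulas
\eqref{rod}, \eqref{kin} are classical as well. A recent account of the
compatibility conditions for $R^T\nabla R$ is in \cite{SV}. Splitting a
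quadratic term by means of an inverse Laplacian, in order to avoid a loss
of derivatives, is G\"unther's idea \cite{Gu}. Lemma \ref{lem_scalar} (ii)
is a Runge theorem in the manner of Lax and Malgrange \cite{La,Ma}, and
absorbing potentials are a standard device of scattering theory. Our
contribution is to combine these tools around equation \eqref{main_eq}.

Among related works, \cite{LMaP} proves a matching theorem for shallow
convex graphs through an equation for the height function. That reduction
is not available on a general elliptic disk. Solvability of the strain
equation in $W^{1,2}$ has a short proof in \cite{HV}, and density is also
studied in \cite{Yao}. The extension of infinitesimal bendings of surfaces
of positive curvature was investigated much earlier by Isanov \cite{Is} and
Klimentov \cite{Kl}. We have not had access to the full texts of these two
papers, and make no comparison with their proofs.

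\section{Compactness and the lower bound: a proof of Theorem
\ref{th_lower}}

Put $\e=\sqrt{e^h}/h$. By \eqref{scaling}, both $\e$ and $h/\e$ tend to
$0$. Assuming only $E^h(u^h)\le Ce^h$ and $\e\to0$, it is proved in
\cite[Section 3]{LMP0} that (i), (ii) and (iv) hold, and that there are
$R^h\in W^{1,2}(S,SO(3))$ with:
$$\|\nabla u^h-R^h\circ\pi\|_{L^2(S^h)}\le C\sqrt{he^h},\qquad
A^h:=\frac1\e(Q^hR^h-\Id)\to A\quad\mbox{in }L^4(S).$$
Since $t$ has zero average, for unit tangent vectors $\tau$ we have:
$$\partial_\tau V^h-A^h\tau=\frac1\e\fint_{-h/2}^{h/2}
Q^h\big(\nabla u^h(x+t\n)-R^h(x)\big)(\Id+t\Pi)\tau~\mathrm{d}t,$$
which is $\OO(h)=o(\e)$ in $L^2(S)$. Orthogonality of $\Id+\e A^h$ gives
$\frac1\e\sym A^h=-\frac12(A^h)^TA^h$, and this converges to $\frac12A^2$
in $L^2(S)$. Hence (iii) follows. \qed

\section{The linear problem $\curl(a\times\nabla r)=F$ on elliptic
surfaces}\label{sec_linear}

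From now on $S$ is an elliptic disk of class $\CC^{3,\alpha}$. Fields on
$S$ are identified with fields on $\Omega$, and H\"older spaces are taken
over $\bar\Omega$ unless indicated otherwise. For pairs
$\theta=(\theta_1,\theta_2)$ and $\eta=(\eta_1,\eta_2)$ of $\R^3$-valued
fields, such as $\nabla b=(\partial_1b,\partial_2b)$, we write:
\begin{gather*}
\curl\theta=\partial_1\theta_2-\partial_2\theta_1,\qquad
\theta\wedge\eta=\theta_1\times\eta_2-\theta_2\times\eta_1,\\
a\times\theta=(a\times\theta_1,a\times\theta_2).
\end{gather*}
For $a\in W^{1,2}$ and $b\in\CC^1$ one has, in the sense of distributions:
\begin{equation}\label{curl_id}
\curl(a\times\nabla b)=\nabla a\wedge\nabla b.
\end{equation}
This is the product rule when $b$ is smooth, and it extends by
approximation. We shall often use Poincar\'e's lemma on $\Omega$: if
$\theta\in\CC^{k,\alpha}$, $k\ge0$, and $\curl\theta=0$ in distributions,
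then $\theta=\nabla\phi$ for a unique $\phi$ of zero mean, and
$\|\phi\|_{\CC^{k+1,\alpha}}\le C\|\theta\|_{\CC^{k,\alpha}}$.

The operator studied in this section is:
$$\DD a:=\curl(a\times\nabla r)=\nabla a\wedge\nabla r.$$
Given $V\in\VV$, define its \emph{rotation field} $a$ by $Av=a\times v$ for
$v\in\R^3$. Then \eqref{Adef} yields:
\begin{equation}\label{rot}
\nabla V=a\times\nabla r,\qquad\DD a=0.
\end{equation}
At each point the map $a\mapsto a\times\nabla r$ is injective. So $a$ is a
linear function of $\nabla V$ with $\CC^{2,\alpha}$ coefficients, and
$a\in\CC^{1,\alpha}$ whenever $V\in\CC^{2,\alpha}$.

\begin{theorem}\label{th_linear}
There is a bounded linear operator $\mathcal{T}$ on
$\CC^{1,\alpha}(\bar\Omega,\R^3)$ such that $\DD\mathcal{T}F=F$ for all $F$.
\end{theorem}

We rely on three classical facts. Let $U\subset\R^2$ be an open disk and
let $L=\dv(M\nabla\,\cdot\,)+c$ have real coefficients in
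$\CC^{m-1,\alpha}(\bar U)$, where $m\ge2$ and $M$ is symmetric and positive
definite.
\begin{itemize}
\item[(E1)] With zero boundary values, $\dv(M\nabla\,\cdot\,)$ is an
isomorphism from $\CC^{2,\alpha}(\bar U)$ onto $\CC^{0,\alpha}(\bar U)$,
and from $W^{2,2}(U)$ onto $L^2(U)$ \cite[Theorems 6.14 and 9.15]{GT}.
\item[(E2)] A $\CC^2$ solution of $L\xi=0$ on an open subset of $U$ is
locally of class $\CC^{m,\alpha}$ there \cite[Theorem 6.17]{GT}.
\item[(E3)] A solution $\xi\in W^{2,2}(U)$ of $L\xi=0$ which vanishes on a
nonempty open set is identically zero \cite[Theorem 17.2.6]{Ho}.
\end{itemize}
We also use bounded linear extension operators from
$\CC^{0,\alpha}(\bar\Omega)$ and from $W^{2,2}(\Omega)$ to the
corresponding spaces on $\R^2$ \cite[Chapter VI]{St}.

\begin{lemma}\label{lem_scalar}
Let $L$ be an operator as above, defined only in a neighborhood of
$\bar\Omega$.
\begin{itemize}
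\item[(i)] There is a bounded linear map
$G_L:\CC^{0,\alpha}(\bar\Omega)\to\CC^{2,\alpha}(\bar\Omega)$ with
$LG_Lf=f$.
\item[(ii)] Every solution $\omega\in W^{2,2}(\Omega)$ of $L\omega=0$ is a
$W^{2,2}(\Omega)$ limit of solutions belonging to
$\CC^{m,\alpha}(\bar\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Take an open disk $U\supset\bar\Omega$. Extend the coefficients to
$U$ as $\zeta M+(1-\zeta)\Id$ and $\zeta c$, where $0\le\zeta\le1$ is a
cutoff function equal to $1$ near $\bar\Omega$. Fix a nonzero function
$0\le\chi\in\CC_c^\infty(U\setminus\bar\Omega)$ and consider:
$$\Lambda=L+\mathrm{i}\chi,$$
acting on complex functions which vanish on $\partial U$. In both settings
of (E1), $\Lambda$ is a compact perturbation of an isomorphism. If
$\xi\in W^{2,2}\cap W_0^{1,2}(U)$ and $\Lambda\xi=0$, then:
$$0=\mathrm{Im}\int_U\bar\xi\,\Lambda\xi=\int_U\chi|\xi|^2.$$
So $\xi$ vanishes on $\{\chi>0\}$ and solves $L\xi=0$ in $U$. By (E3),
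$\xi=0$. By the Fredholm alternative $\Lambda$ is an isomorphism in both
settings, and the two inverses agree on $\CC^{0,\alpha}(\bar U)$. Since
$\Lambda=L$ in $\Omega$, we obtain (i) by setting
$G_Lf=\mathrm{Re}\,(\Lambda^{-1}\tilde f)|_{\bar\Omega}$, where $\tilde f$
is the extension of $f$.

\medskip

{\bf 2.} For (ii), extend $\omega$ to a compactly supported
$\tilde\omega\in W^{2,2}(U)$. The function $\Lambda\tilde\omega$ vanishes
a.e.\ in $\bar\Omega$, so it is the $L^2(U)$ limit of some
$f_l\in\CC_c^\infty(U\setminus\bar\Omega)$. Then
$\omega_l=\mathrm{Re}\,\Lambda^{-1}f_l\in\CC^{2,\alpha}(\bar U)$ converge
to $\tilde\omega$ in $W^{2,2}(U)$. Each $\omega_l$ solves $L\omega_l=0$
near $\bar\Omega$, and so belongs to $\CC^{m,\alpha}(\bar\Omega)$ by (E2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th_linear}.}
{\bf 1.} Repeated indices are summed over $1,2$. Put $r_j=\partial_jr$ and
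orient the chart so that $r_1\times r_2=J\n$ with $J>0$. The tangent basis
dual to $r_1,r_2$ is given by $Jr^1=r_2\times\n$ and $Jr^2=\n\times r_1$.
Differentiating $J=\n\cdot(r_1\times r_2)$ we get
$\partial_kJ=J\,\partial_jr_k\cdot r^j$. Let $[\Pi^{jk}]$ be the inverse of
the symmetric positive definite matrix
$[\Pi_{jk}]=[\partial_j\n\cdot r_k]$, and let $2H=\partial_j\n\cdot r^j$.

Decompose $a\in W^{1,2}(\Omega,\R^3)$ as $a=\omega\n+v^kr_k$. Permuting the
triple products, we find the components of
$\DD a=\partial_1a\times r_2-\partial_2a\times r_1$:
\begin{align*}
\DD a\cdot r_j&=-J\,\partial_ja\cdot\n=J(\Pi_{jk}v^k-\partial_j\omega),\\
\DD a\cdot\n&=J\,\partial_ja\cdot r^j=\partial_j(Jv^j)+2HJ\omega.
\end{align*}
Therefore $\DD a=F$ is equivalent to the two equations:
\begin{gather}
v^j=\Pi^{jk}\big(\partial_k\omega+J^{-1}F\cdot r_k\big),\label{eq_v}\\
\LL\omega:=\partial_j\big(J\Pi^{jk}\partial_k\omega\big)+2HJ\omega
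=F\cdot\n-\partial_j\big(\Pi^{jk}F\cdot r_k\big).\label{eq_omega}
\end{gather}

{\bf 2.} Near $\bar\Omega$, the fields $r_k,\n,J$ are of class
$\CC^{2,\alpha}$, while $\Pi^{jk},H$ are of class $\CC^{1,\alpha}$. For
$F\in\CC^{1,\alpha}$, the right hand side of \eqref{eq_omega} thus lies in
$\CC^{0,\alpha}$. Applying $G_{\LL}$ to it defines
$\omega\in\CC^{2,\alpha}$, and then \eqref{eq_v} defines
$v^j\in\CC^{1,\alpha}$. Both operations are linear and bounded, and we set
$\mathcal{T}F=\omega\n+v^jr_j$. \qed

\section{Approximation of infinitesimal isometries: a proof of Theorem
\ref{th_dense}}

Let $V\in\VV$ have the rotation field $a=\omega\n+v^jr_j\in W^{1,2}$. By
\eqref{rot}, equations \eqref{eq_v} and \eqref{eq_omega} hold with $F=0$.
The first shows that $\partial_j\omega=\Pi_{jk}v^k\in W^{1,2}$, so
$\omega\in W^{2,2}(\Omega)$. The second reads $\LL\omega=0$.

Since $r\in\CC^{m+1,\alpha}$, the coefficients of $\LL$ are of class
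$\CC^{m-1,\alpha}$. Lemma \ref{lem_scalar} (ii) provides
$\omega_l\in\CC^{m,\alpha}$ with $\LL\omega_l=0$ and $\omega_l\to\omega$ in
$W^{2,2}$. The fields:
$$a_l=\omega_l\n+\Pi^{jk}(\partial_k\omega_l)\,r_j\in\CC^{m-1,\alpha}$$
satisfy $\DD a_l=0$ and converge to $a$ in $W^{1,2}$. By Poincar\'e's
lemma, $a_l\times\nabla r=\nabla V_l$ for some $V_l\in\CC^{m,\alpha}$,
which we take with the same mean as $V$. Then $V_l\in\VV$ and $V_l\to V$ in
$W^{2,2}$. \qed

\section{From rotation fields to exact isometries: a proof of Theorem
\ref{th_match}}\label{sec_match}

Identify $\R^3$ with the imaginary quaternions, so that
$pv=-p\cdot v+p\times v$. The rotation with \emph{Rodrigues vector}
$p\in\R^3$ is:
\begin{equation}\label{rod}
R(p)v=(1+p)\,v\,(1+p)^{-1}
=v+\frac{2}{1+|p|^2}\big(p\times v+p\times(p\times v)\big).
\end{equation}
We first derive equation \eqref{main_eq}.

\begin{lemma}\label{lem_rod}
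If $p\in\CC^1(\bar\Omega,\R^3)$ satisfies
$\DD p=(p\times\nabla p)\wedge\nabla r$, then
$\curl\big(R(p)\nabla r\big)=0$.
\end{lemma}

\begin{proof}
Write $R=R(p)$ and
$z_j=(1+p)^{-1}\partial_jp=(1-p)\,\partial_jp/(1+|p|^2)$. Differentiating
the first expression in \eqref{rod}, with $v$ fixed, gives:
\begin{equation}\label{kin}
R^T(\partial_jR)v=z_jv-vz_j
=\frac{2}{1+|p|^2}\,(\partial_jp-p\times\partial_jp)\times v.
\end{equation}
Consequently:
\[
\curl(R\nabla r)=(\partial_1R)r_2-(\partial_2R)r_1
=\frac{2}{1+|p|^2}\,R\big((\nabla p-p\times\nabla p)\wedge\nabla r\big)=0.
\qedhere
\]
\end{proof}

For $p\in\CC^{1,\alpha}$, the right hand side of \eqref{main_eq} is only of
class $\CC^{0,\alpha}$, so Theorem \ref{th_linear} does not apply to it
directly. The next lemma removes this difficulty.

\begin{lemma}\label{lem_bil}
There is a bounded bilinear map
$B:\CC^{1,\alpha}\times\CC^{1,\alpha}\to\CC^{1,\alpha}$ such that:
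$$\DD B(p,q)=(p\times\nabla q)\wedge\nabla r\qquad
\forall p,q\in\CC^{1,\alpha}(\bar\Omega,\R^3).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_scalar} (i) to the Laplacian, componentwise, and set:
$$\psi=G_\Delta(\nabla p\wedge\nabla q)\in\CC^{2,\alpha},\qquad
\sigma=(-\partial_2\psi,\partial_1\psi)\in\CC^{1,\alpha}.$$
By \eqref{curl_id}, $\curl\sigma=\Delta\psi=\curl(p\times\nabla q)$.
Poincar\'e's lemma yields a unique $\phi\in\CC^{1,\alpha}$ of zero mean
with:
$$p\times\nabla q=\nabla\phi+\sigma.$$
Both $\sigma$ and $\phi$ are bounded bilinear functions of $(p,q)$, with
values in $\CC^{1,\alpha}$. Hence so is:
$$B(p,q)=\phi+\mathcal{T}(\sigma\wedge\nabla r),$$
and $\DD B(p,q)=(\nabla\phi+\sigma)\wedge\nabla r$, as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th_match}.}
{\bf 1.} Let $\|\cdot\|$ be the $\CC^{1,\alpha}$ norm, $N$ the norm of $B$,
and $a\in\CC^{1,\alpha}$ the rotation field of $V$. Put $\rho=h\|a\|$ and
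take $h$ so small that $N\rho\le1/4$. On the ball $\{\|p\|\le\rho\}$, the
map:
$$p\mapsto\frac h2a+B(p,p)$$
is bounded by $\rho/2+N\rho^2\le\rho$ and has Lipschitz constant at most
$2N\rho\le1/2$. It therefore has a fixed point $p_h$, and:
\begin{equation}\label{p_exp}
\Big\|p_h-\frac h2a\Big\|\le N\|a\|^2h^2.
\end{equation}
Since $\DD a=0$, we have
$\DD p_h=\DD B(p_h,p_h)=(p_h\times\nabla p_h)\wedge\nabla r$.

\medskip

{\bf 2.} Let $R_h=R(p_h)$. As $\CC^{1,\alpha}$ is a Banach algebra,
\eqref{rod} and \eqref{p_exp} give:
\begin{equation}\label{R_exp}
\|R_h-\Id-hA\|\le Ch^2.
\end{equation}
The field $h^{-2}(R_h-\Id-hA)\nabla r$ is thus bounded in $\CC^{1,\alpha}$.
Its curl vanishes, by Lemma \ref{lem_rod} and because $A\nabla r=\nabla V$.
By Poincar\'e's lemma it equals $\nabla w_h$, with $w_h$ bounded in
$\CC^{2,\alpha}$. In the chart, $u_h=r+hV+h^2w_h$ now satisfies:
\begin{equation}\label{u_R}
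\nabla u_h=R_h\nabla r.
\end{equation}
Since $R_h$ takes values in $SO(3)$, the map $u_h$ is an isometric
immersion. \qed

\section{The upper bound: a proof of Theorem \ref{th_upper}}

We use the ansatz of \cite{FJMM,LMP}. Its energy is easy to compute here,
because the rotation to be factored out is already known.

\medskip

{\bf 1.} Assume first that $V\in\VV\cap\CC^{2,\alpha}(\bar S)$, and fix
$d\in\CC^1(\bar S,\R^3)$. Let $u_\e,w_\e,R_\e$ be as in section
\ref{sec_match}, for the parameter $\e=\sqrt{e^h}/h\to0$. Define:
$$u^h(x+t\n)=u_\e(x)+R_\e(x)\Big(t\n(x)+\frac{\e t^2}{2}d(x)\Big).$$
The rescaled maps satisfy $y^h=\pi+\OO(\e+h)$ in $\CC^1$, and
$V^h=V+\e w_\e+\frac{h^2}{24}R_\e d$. This gives (i) and (ii).

\medskip

{\bf 2.} Define a continuous matrix field $K$ on $\bar S$ by $K\n=0$ and:
$$K\tau=(\partial_\tau A)\n=\partial_\tau(A\n)-A\Pi\tau
\qquad\forall\tau\in T_xS.$$
For unit tangent $\tau$, \eqref{u_R} and \eqref{R_exp} give
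$\partial_\tau u_\e=R_\e\tau$ and
$R_\e^T\partial_\tau R_\e=\e\,\partial_\tau A+\OO(\e^2)$. Differentiating
$u^h$ in $t$ and in $x$ we obtain, uniformly on $S^h$:
\begin{align*}
R_\e^T(\nabla u^h)\,\n&=\n+\e td,\\
R_\e^T(\nabla u^h)(\Id+t\Pi)\tau&=(\Id+t\Pi)\tau+\e tK\tau
+\OO(\e^2h+\e h^2).
\end{align*}
Hence $R_\e^T\nabla u^h=\Id+\e t(K+d\otimes\n)+o(\e h)$. By frame
indifference and Taylor's formula at the minimum point $\Id$ of $W$:
$$W(\nabla u^h)=\frac{\e^2t^2}{2}\QQ_3(K+d\otimes\n)+o(\e^2h^2).$$
The volume element of $S^h$ is $(1+\OO(h))\,\mathrm{d}t\,\mathrm{d}x$ and
$e^h=\e^2h^2$, so that:
\begin{equation}\label{limit}
\lim_{h\to0}\frac{1}{e^h}E^h(u^h)
=\frac1{24}\int_S\QQ_3(K+d\otimes\n)~\mathrm{d}x.
\end{equation}

{\bf 3.} The matrices $\sym(d\otimes\n)$, $d\in\R^3$, are exactly the
symmetric matrices with zero tangential part. Therefore:
$$\QQ_2(x,K_{tan})=\min_{d\in\R^3}\QQ_3(K+d\otimes\n).$$
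The form $d\mapsto\QQ_3(d\otimes\n)$ is positive definite, so the minimizer
is unique and continuous in $x$. Approximating it uniformly by $\CC^1$
fields brings the limit \eqref{limit} arbitrarily close to $I(V)$.

Now let $V\in\VV$ be arbitrary. By Theorem \ref{th_dense} with $m=2$, there
are $V_l\in\VV\cap\CC^{2,\alpha}(\bar S)$ converging to $V$ in $W^{2,2}$,
and then $I(V_l)\to I(V)$. For each $l$ choose $d_l$ such that the limit
\eqref{limit}, for the deformations $u^h_l$ built from $V_l$ and $d_l$, is
within $1/l$ of $I(V_l)$. If $l(h)\to\infty$ slowly enough as $h\to0$, then
$u^h=u^h_{l(h)}$ satisfies (i), (ii) and (iii). \qed

\end{document}
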